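\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
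\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\title{Exceptional collections of minimal global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generators of the derived category of a smooth complex projective $n$-fold whose global dimension is at most $n$.
We prove that a silting object with this property is a tilting object with $n$-representation infinite endomorphism algebra, and that it is a shifted vector bundle outside the exceptional locus of the anticanonical morphism.
We then show that a full exceptional collection whose Ext-algebra has global dimension at most $n$ becomes strong after shifts if and only if it is formal.
In particular, a formal full exceptional collection with $n+1$ blocks on a Fano $n$-fold consists of shifted vector bundles.
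For surfaces formality is automatic, and it follows that a surface with a full three-block collection is a weak del Pezzo surface.
\end{abstract}
\maketitle

\section{Introduction}

A full exceptional collection identifies the derived category of a smooth projective variety $X$ with that of a directed dg algebra.
The members of the collection are complexes, and it is a basic problem of helix theory to decide when they are shifted vector bundles and when the dg algebra is an ordinary algebra.
One expects this to happen when the collection is as short as the dimension $n$ of $X$ allows.
For collections of length $n+1$ there are two classical results.
Bondal--Polishchuk \cite{BP} proved that such a collection is strong if it consists of sheaves, and Positselski \cite{Pos} proved that it consists of vector bundles, up to a common shift, if it is strong.

Few varieties have a collection of length $n+1$.
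A much larger class is obtained by asking for $n+1$ blocks of mutually orthogonal objects, as in the work of Karpov--Nogin \cite{KN} on del Pezzo surfaces.
More generally still, one can ask that the endomorphism algebra have global dimension $n$; see Ballard--Favero \cite{BF}.
This condition also occurs in higher Auslander--Reiten theory.
Buchweitz--Hille \cite{BH} showed that a tilting \emph{sheaf} of global dimension $n$ has an $n$-representation infinite endomorphism algebra in the sense of \cite{HIO}.
Tomonaga \cite{Tom} showed that a variety with a tilting \emph{bundle} of global dimension $n$ is weak Fano.
Lin--Zhang--Zhang \cite[Theorem~B.1]{LZZ} extended the latter result to collections of complexes which are assumed to be cyclic strong.
They present it as evidence for their conjecture that a variety with a full exceptional collection is rationally connected \cite[Conjecture~1.10]{LZZ}.
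Without any assumption on the objects or on the degrees of the morphisms, Lin--Zhang \cite{LZ} proved that a surface with a full exceptional collection of at most three blocks is rational.

These results leave two questions.
The first is whether the theorems of Positselski and Buchweitz--Hille hold for an arbitrary tilting \emph{complex} of global dimension $n$ on an arbitrary variety.
The second is whether the hypothesis of strongness can be dropped.
In this paper we answer the first question completely.
We answer the second for all surfaces, and in higher dimensions for collections whose dg endomorphism algebra is formal.
We do not know whether formality is automatic when $n\ge 3$, so in these dimensions the second question is reduced to formality but is not settled.

The paper is arranged in the following way.
In Section~\ref{sec: prelim}, we recall silting objects and express the bound on the global dimension as an exactness property of the functor $-\otimes\omega_X^{-1}$.
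We also record a criterion for formality.

In Section~\ref{sec: silting}, we consider a silting object $T$ of global dimension at most $n$ and prove Theorem~\ref{thm: silting}.
It states that $X$ is weak Fano, that $\Ext^i(T,T\otimes\omega_X^{-m})=0$ for all $i\ne0$ and $m\ge 0$, and that $T$ is a shifted vector bundle wherever the anticanonical morphism is an isomorphism.
The first of these assertions is close to the results of \cite{Tom,LZZ}.
We give an independent proof, in which bigness is deduced from the additivity of Hochschild homology.
The vanishing of the negative extensions and the local freeness are the new assertions.
They come from Grothendieck duality over the anticanonical ring, used as in the study of crepant resolutions by Iyama--Wemyss \cite{IW}.

In Section~\ref{sec: formal}, we allow morphisms of arbitrary degrees.
For a formal collection the cohomological grading gives an action of $\CC^*$ on $X$.
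The passage from gradings to torus actions follows an idea of Rouquier \cite{Rou}.
The bound on the global dimension forces the weights of $\omega_X$ at all fixed points to have the same sign.
This is impossible for a non-trivial action, since the source and the sink have opposite signs.
We conclude that a formal collection of global dimension at most $n$ is strong up to shifts (Theorem~\ref{thm: formal}), and we apply this to block collections and to surfaces (Corollaries~\ref{cor: blocks} and~\ref{cor: surfaces}).
The construction of the action is carried out in the Appendix.

\section{Preliminaries}\label{sec: prelim}

Throughout the paper, $X$ is a smooth connected projective variety over $\CC$ of dimension $n\ge1$.
We set
\[
\cD:=\cD^b\mathrm{coh}(X),\qquad L:=\omega_X^{-1},\qquad \Ext^i(F,F'):=\Hom_\cD(F,F'[i]).
\]
The Serre functor of $\cD$ is $\cS=-\otimes\omega_X[n]$.
Tensor products, duals, pull-backs and fibres of complexes are derived, and we use the standard dg enhancements.
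We call $X$ \emph{weak Fano} if $L$ is nef and big.

\subsection{Silting objects}

\begin{defn}
Let $T$ be an object which generates $\cD$ as a thick subcategory.
\begin{enumerate}
\item $T$ is \emph{silting} if $\Ext^i(T,T)=0$ for $i>0$, and \emph{tilting} if $\Ext^i(T,T)=0$ for $i\neq0$.
\item $T$ is \emph{$n$-silting} if it is silting and $\Ext^i(T,T\otimes L)=0$ for $i>0$.
\end{enumerate}
\end{defn}

The second condition expresses that $T$ has global dimension at most $n$.

\begin{lem}\label{lem: gldim}
A tilting object $T$ with $\gldim\End(T)\le n$ is $n$-silting.
\end{lem}
\begin{proof}
Put $\Lambda:=\End(T)$.
The equivalence $\RHom(T,-):\cD\cong\cD^b\mathrm{mod}(\Lambda)$ sends $T$ to $\Lambda$ and $\cS T$ to the dual module $\Lambda^*$.
Hence
\begin{equation}\label{eq: gldim}
\Ext^i(T,T\otimes L)\cong\Ext^{n+i}(\cS T,T)\cong\Ext_\Lambda^{n+i}(\Lambda^*,\Lambda),
\end{equation}
and the last group vanishes for $i>0$.
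\end{proof}

A finite dimensional algebra $\Lambda$ of global dimension at most $n$ is \emph{$n$-representation infinite} if $(\cS^{-1}[n])^m\Lambda$ is a module for every $m\ge0$ \cite{HIO}.
If $\Lambda=\End(T)$ for a tilting object $T$, the last condition means that
\begin{equation}\label{eq: vanishing}
\Ext^i(T,T\otimes L^m)=0\qquad\text{for all } i\ne0\text{ and } m\ge 0 .
\end{equation}

Let $T$ be an $n$-silting object.
For $F\in\cD$, set
\[
h(F):=\sup\{i\mid \Ext^i(T,F)\ne0\},
\]
which is an integer unless $F=0$.

\begin{lem}\label{lem: monotone}
We have $h(F\otimes L)\le h(F)$ for all $F\in\cD$.
In particular, $\Ext^i(T,T\otimes L^m)=0$ for all $i>0$ and $m\ge0$.
\end{lem}
\begin{proof}
By \cite[Proposition~2.23]{AI}, an object $F$ with $h(F)\le a$ is an iterated extension of direct summands of objects $T^{\oplus r}[-j]$ with $j\le a$.
Since $h(T\otimes L[-j])\le j$, the statement follows.
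\end{proof}

\begin{lem}\label{lem: nonzero}
For every closed point $x\in X$ and every $m\ge0$, there is a morphism $b:T\to T\otimes L^m$ which induces a non-zero map on the cohomology of the fibres at $x$.
\end{lem}
\begin{proof}
Put $F:=\cO_x\otimes L^{-m}\cong\cO_x$ and $a:=h(F)$.
A basis of $\Ext^a(T,F)$ gives an exact triangle
\[
T^{\oplus r}[-a]\longrightarrow F\longrightarrow F'\longrightarrow T^{\oplus r}[1-a],
\]
and $h(F')<a$ because $T$ is silting.
By Lemma~\ref{lem: monotone} we have $h(F'\otimes L^m)<a$, so the map
\[
\Hom(T,T\otimes L^m)^{\oplus r}\longrightarrow\Ext^a(T,\cO_x)
\]
is surjective.
Its target is non-zero.
Thus there are morphisms $b:T\to T\otimes L^m$ and $v:T\otimes L^m\to\cO_x[a]$ with $v\circ b\ne0$.
For any $M\in\cD$, the space $\Ext^a(M,\cO_x)$ is naturally dual to $H^{-a}(M|_x)$.
Hence $H^{-a}(b|_x)\neq0$.
\end{proof}

\subsection{Exceptional collections and their Ext-algebras}

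A sequence $\cE=(E_1,\dots,E_\mu)$ of objects of $\cD$ is a \emph{full exceptional collection} if $\RHom(E_i,E_i)=\CC$ for all $i$, $\RHom(E_i,E_j)=0$ for $i>j$, and the $E_i$ generate $\cD$.

\begin{defn}
Let $\cE$ be a full exceptional collection.
\begin{enumerate}
\item The \emph{Ext-algebra} of $\cE$ is $H(\cE):=\bigoplus_{i,j,d}\Ext^d(E_i,E_j)$ with the Yoneda product.
We write $\gldim\cE$ for the global dimension of the underlying finite dimensional algebra.
\item $\cE$ is \emph{strong} if $H(\cE)$ is concentrated in degree $d=0$.
\item $\cE$ is \emph{formal} if the full dg subcategory with objects $E_1,\dots,E_\mu$ is quasi-equivalent to its graded cohomology category with zero differential.
\item $\cE$ has \emph{$k$ blocks} if it can be divided into $k$ consecutive parts such that $\RHom(E_i,E_j)=0$ whenever $i\neq j$ belong to the same part.
\end{enumerate}
\end{defn}

A strong collection is formal.
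Shifting the members of $\cE$ affects neither formality nor the underlying algebra of $H(\cE)$.

\begin{lem}\label{lem: blocks}
If $\cE$ has at most $n+1$ blocks, then $\gldim\cE\le n$.
\end{lem}
\begin{proof}
The radical of $H(\cE)$ is spanned by morphisms which strictly increase the number of the block.
The differentials of a minimal projective resolution have entries in the radical, so such a resolution has at most $n+1$ terms.
\end{proof}

\begin{lem}\label{lem: formality}
Suppose that $\gldim\cE\le n$.
If there is a positive integer $e\ge n-1$ such that $H(\cE)$ is concentrated in degrees divisible by $e$, then $\cE$ is formal.
In particular, $\cE$ is always formal when $n\le2$.
\end{lem}
\begin{proof}
Put $H:=H(\cE)$.
By Kadeishvili's criterion, in the form given in \cite[Theorem~4.7]{ST}, it is enough to show that the Hochschild cohomology $\HH^k(H,H)$ vanishes in internal degree $2-k$ for every $k\ge3$.
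The minimal projective bimodule resolution of $H$ has length $\gldim H$, since its $k$-th term is generated by $\mathrm{Tor}^H_k(\CC^\mu,\CC^\mu)$.
This settles the case $k>n$.
If $3\le k\le n$, then $0<k-2<e$, and there are no non-zero cochains of internal degree $2-k$.
\end{proof}

\section{Silting objects and the anticanonical ring}\label{sec: silting}

In this section, $T$ is an $n$-silting object of $\cD$.

\subsection{Restriction to curves}

\begin{prop}\label{prop: nef}
The line bundle $L$ is nef.
\end{prop}
\begin{proof}
Let $f:C\to X$ be a morphism from a smooth connected projective curve.
Let $\cG$ be the vector bundle obtained from $\bigoplus_j\cH^j(f^*T)$ by dividing out the torsion.
Choose a point $c\in C$ near which all the sheaves $\cH^j(f^*T)$ are locally free.
Then $\cG|_c$ is the cohomology of $T|_{f(c)}$.
By Lemma~\ref{lem: nonzero}, there is a non-zero morphism $\cG\to\cG\otimes f^*L^m$ for every $m\ge0$.
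If $\deg f^*L$ were negative, there would be no such morphism for large $m$.
\end{proof}

\subsection{Hochschild homology of the canonical bundle}

Let
\[
p:Y:=\Spec_X\Big(\bigoplus_{m\ge0}L^m\Big)\longrightarrow X
\]
be the total space of $\omega_X$.
It is a smooth variety of dimension $n+1$, and $\omega_Y\cong p^*(\omega_X\otimes L)\cong\cO_Y$.
Set
\[
R:=H^0(Y,\cO_Y)=\bigoplus_{m\ge0}H^0(X,L^m),\qquad
\Pi:=\RHom_Y(p^*T,p^*T).
\]
We have
\begin{equation}\label{eq: Pi}
H^i(\Pi)=\bigoplus_{m\ge0}\Ext^i(T,T\otimes L^m),
\end{equation}
which vanishes for $i>0$ by Lemma~\ref{lem: monotone}.
We may therefore choose a dg model of $\Pi$ concentrated in non-positive degrees, and then there is a homomorphism of dg algebras $\Pi\to B:=H^0(\Pi)$.
Since $p$ is affine, $p^*T$ is a compact generator of the derived category of quasi-coherent sheaves on $Y$.
Thus $\Perf(\Pi)\cong\Perf(Y)$ by \cite{Ke1}.

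We use the following facts on Hochschild homology, always taken over $\CC$.
\begin{enumerate}
\item[(a)] Let $A$ and $A'$ be dg algebras.
An $A$-$A'$-bimodule which is perfect over $A'$ induces a map $\HH_*(A)\to\HH_*(A')$.
This map is compatible with tensor products of bimodules and is additive on exact triangles of bimodules \cite[Theorem~2.4]{Ke2}.
\item[(b)] There is an isomorphism $\HH_k(\Perf(Y))\cong\bigoplus_qH^q(Y,\Omega_Y^{k+q})$.
For a field extension $K$ of $\CC$ there is an isomorphism $\HH_k(K)\cong\Omega^k_{K/\CC}$.
These isomorphisms are compatible with pull-backs \cite{Ke3,We}.
\end{enumerate}

Let $\KK$ be an algebraic closure of the function field $\CC(Y)$, and let $\eta:\Spec\KK\to Y$ be the geometric generic point.
Denote by $\KK_0\subset\KK$ the algebraic closure of the fraction field of $R$.
The functor $\eta^*:\Perf(Y)\to\Perf(\KK)$ is given by the $\Pi$-$\KK$-bimodule
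\[
V:=\eta^*p^*T .
\]
Its cohomology is a module over $B\otimes_\CC\KK$ of finite dimension over $\KK$.

\begin{lem}\label{lem: descent}
Every composition factor $M$ of $H^*(V)$ has the form $M_0\otimes_{\KK_0}\KK$ for a module $M_0$ over $B\otimes_\CC\KK_0$.
\end{lem}
\begin{proof}
An element $b\in B$ acts on the quotient of the coherent sheaf $\cH^j(p^*T)$ by its torsion subsheaf.
This quotient is locally free in codimension one.
Since $Y$ is normal, the coefficients of the characteristic polynomial of $b$ on $H^j(V)$ are regular functions on $Y$.
Hence all eigenvalues of $b$ on $M$ lie in $\KK_0$, and so does its trace.

Let $r:=\dim_\KK M$, and let $B_0\subset\End_\KK(M)$ be the $\KK_0$-span of the image of $B$.
By Burnside's theorem, $B_0$ contains a $\KK$-basis of $\End_\KK(M)$.
The trace form takes values in $\KK_0$ on $B_0$, so $B_0$ is contained in the $\KK_0$-span of the dual basis.
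Therefore $\dim_{\KK_0}B_0=r^2$ and $B_0\otimes_{\KK_0}\KK\cong\End_\KK(M)$.
As $\KK_0$ is algebraically closed, $B_0$ is a matrix algebra over $\KK_0$.
We take its simple module for $M_0$.
\end{proof}

\begin{prop}\label{prop: big}
The line bundle $L$ is big.
\end{prop}
\begin{proof}
Suppose that $L$ is not big.
Then $\KK_0$ has transcendence degree at most $n$ over $\CC$, and so $\HH_{n+1}(\KK_0)=\Omega^{n+1}_{\KK_0/\CC}=0$.

Since $\Pi$ is concentrated in non-positive degrees, the canonical truncations of $V$ are sub-bimodules.
Hence $V$ is an iterated extension of shifts of the composition factors $M$ of $H^*(V)$, on which $\Pi$ acts through $B$.
By Lemma~\ref{lem: descent} and (a), the map $\HH_{n+1}(\Pi)\to\HH_{n+1}(\KK)$ induced by each $M$ factors through $\HH_{n+1}(\KK_0)=0$.
By additivity, the map induced by $V$ is zero.

On the other hand, by (b) this map is the restriction
\[
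\eta^*:H^0(Y,\omega_Y)\longrightarrow\Omega^{n+1}_{\KK/\CC}=\Omega^{n+1}_{\CC(Y)/\CC}\otimes_{\CC(Y)}\KK .
\]
The restriction is injective, and its source is non-zero because $\omega_Y\cong\cO_Y$.
This is a contradiction.
\end{proof}

\subsection{Duality over the anticanonical ring}

By Propositions~\ref{prop: nef} and~\ref{prop: big}, the variety $X$ is weak Fano.
The base point free theorem \cite[Theorem~3.3]{KM} shows that $L^r$ is globally generated for some $r>0$.
Hence $R$ is finitely generated, and we have the birational \emph{anticanonical morphism}
\[
g:X\longrightarrow\overline X:=\Proj R .
\]
After replacing $r$ by a multiple, we have $L^r=g^*\overline L$ for an ample line bundle $\overline L$.
Let $X^\circ\subset X$ be the complement of the exceptional locus of $g$.
Its complement is the union of the curves on which $L$ has degree zero.

\begin{prop}\label{prop: duality}
The dg algebra $\Pi$ has cohomology only in degree zero.
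The ring $R$ is Gorenstein, and $B$ is a maximal Cohen--Macaulay $R$-module.
\end{prop}
\begin{proof}
The variety $Y$ is finite over the total space of $L^{-r}$, which is a closed subvariety of $X\times H^0(X,L^r)^*$.
Hence the natural morphism $\pi:Y\to\Spec R$ is projective.
It satisfies $\pi_*\cO_Y=\cO_{\Spec R}$, and $\dim R=n+1$ by Proposition~\ref{prop: big}.
So $\pi$ is birational.
Since $\omega_Y\cong\cO_Y$, the Grauert--Riemenschneider theorem gives $\mathbf R\Gamma(Y,\cO_Y)\cong R$.

Let $\omega^\bullet_R$ be the dualizing complex of $R$, shifted so that $\pi^!\omega_R^\bullet\cong\omega_Y$.
For $F\in\Perf(Y)$, Grothendieck duality gives
\[
\RHom_R(\mathbf R\Gamma(Y,F),\omega_R^\bullet)\cong\mathbf R\Gamma(Y,F^\vee\otimes\omega_Y)\cong\mathbf R\Gamma(Y,F^\vee).
\]
Taking $F=\cO_Y$, we obtain $\omega_R^\bullet\cong R$, so $R$ is Gorenstein.
Taking for $F$ the self-dual complex $p^*(T^\vee\otimes T)$, we obtain
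\begin{equation}\label{eq: selfdual}
\RHom_R(\Pi,R)\cong\Pi
\end{equation}
in the derived category of $R$-modules.
The complex $\Pi$ has no cohomology in positive degrees, so the left hand side has no cohomology in negative degrees.
Thus $\Pi\cong B$.
Now \eqref{eq: selfdual} shows that $\Ext^i_R(B,R)=0$ for $i>0$, which means that $B$ is maximal Cohen--Macaulay.
\end{proof}

\begin{thm}\label{thm: silting}
Let $X$ be a smooth connected complex projective variety of dimension $n$.
Let $T\in\cD$ be an $n$-silting object, for example a tilting object with $\gldim\End(T)\le n$.
Then the following hold.
\begin{enumerate}
\item $X$ is weak Fano.
\item $\Ext^i(T,T\otimes\omega_X^{-m})=0$ for all $i\ne0$ and $m\ge0$.
\item $T$ is tilting, and $\End(T)$ is an $n$-representation infinite algebra of global dimension exactly $n$.
\item There is an integer $a$ such that $T[a]|_{X^\circ}$ is a vector bundle.
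In particular, if $X$ is Fano, then $T[a]$ is a tilting bundle.
\end{enumerate}
\end{thm}
\begin{proof}
We have already proved (1).
The statement (2) follows from \eqref{eq: Pi} and Proposition~\ref{prop: duality}.

By (2) with $m=0$, the object $T$ is tilting.
The algebra $\Lambda:=\End(T)$ has finite global dimension because $X$ is smooth.
Its global dimension is therefore the largest integer $k$ with $\Ext^k_\Lambda(\Lambda^*,\Lambda)\neq0$.
We have $\Hom(T,T\otimes L)\ne0$ by Lemma~\ref{lem: nonzero}, so \eqref{eq: gldim} shows that this integer is $n$.
In view of \eqref{eq: vanishing}, this proves (3).

By (2), the complex $\mathbf R\Gamma(\overline X,\mathbf Rg_*(T^\vee\otimes T)\otimes\overline L^m)$ has cohomology only in degree zero for every $m\ge0$.
Since $\overline L$ is ample, Serre's theorems imply that $\mathbf Rg_*(T^\vee\otimes T)$ has cohomology sheaves only in degree zero.
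The same is then true of $(T^\vee\otimes T)|_{X^\circ}$.

Let $x\in X^\circ$ be a closed point, and represent the stalk of $T$ at $x$ by a minimal complex of free $\cO_{X,x}$-modules.
This complex is non-zero since $T$ is a generator.
Let $a\le a'$ be the lowest and the highest degree of its terms.
The stalk of $T^\vee\otimes T$ is then represented by a minimal complex whose highest term has degree $a'-a$.
By Nakayama's lemma, its cohomology in that degree is non-zero.
Hence $a=a'$, and $T[a]$ is locally free near $x$.
The integer $a$ does not depend on $x$, because $X^\circ$ is connected.
\end{proof}

\begin{rem}
Neither the open set in (4) nor the bound on the global dimension can be improved.
Let $s$ and $f$ be the negative section and a fibre of a Hirzebruch surface $\mathbb F_k$.
\begin{enumerate}
\item On $\mathbb F_2$, the bundle $\cO\oplus\cO(f)\oplus\cO(s+2f)\oplus\cO(s+3f)$ is $2$-silting.
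So is its image under the spherical twist along $\cO_s$.
This twist sends $\cO$ to a complex with $\cH^0=\cO$ and $\cH^1=\cO_s$.
\item On $\mathbb F_3$, the collection $(\cO,\cO(f),\cO(s+3f),\cO(s+4f))$ is full and strong, and has global dimension at most $3$.
This surface is not weak Fano.
\item On the del Pezzo surface $\mathbb F_1$, the collection $(\cO,\cO(s+f),\cO(2s+2f),\cO_s)$ is full and strong, and has global dimension at most $3$.
It contains a torsion sheaf.
\end{enumerate}
\end{rem}

\section{Formal exceptional collections}\label{sec: formal}

\subsection{The action of $\CC^*$ associated to the grading}

Let $G:=\CC^*$.

\begin{prop}\label{prop: action}
Let $\cE=(E_1,\dots,E_\mu)$ be a formal full exceptional collection in $\cD$.
There are an algebraic action $t\mapsto\alpha_t$ of $G$ on $X$ and isomorphisms $\varphi_{i,t}:\alpha_{t*}E_i\cong E_i$ such that
\begin{equation}\label{eq: action}
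\varphi_{j,t}[d]\circ\alpha_{t*}(u)\circ\varphi_{i,t}^{-1}=t^du
\qquad\text{for all } t\in G\text{ and } u\in\Ext^d(E_i,E_j).
\end{equation}
\end{prop}
\begin{proof}
See Section~\ref{subsec: proof-action}.
\end{proof}

Let $\cD_G$ be the bounded derived category of $G$-equivariant coherent sheaves on $X$.
For $F,F'\in\cD_G$, the space $\Ext^k(F,F')$ is an algebraic representation of $G$.
Its invariant part is $\Hom_{\cD_G}(F,F'[k])$.
We write $\langle w\rangle$ for the twist by the character of weight $-w$.
Thus $\Hom_{\cD_G}(F,F'\langle w\rangle[k])$ is the weight $w$ part of $\Ext^k(F,F')$.

\begin{lem}\label{lem: weights}
The objects $E_i$ can be lifted to $\cD_G$ in such a way that $\Ext^d(E_i,E_j)$ has pure weight $d$ for all $i,j,d$.
\end{lem}
\begin{proof}
Every exceptional object on a smooth projective variety with an action of a torus lifts to the equivariant derived category \cite[Lemma~2.2]{Pol}.
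Choose any lifts.
They provide isomorphisms $\theta_{i,t}:\alpha_{t*}E_i\cong E_i$, and $t$ acts on $\Ext^d(E_i,E_j)$ by $u\mapsto\theta_{j,t}[d]\circ\alpha_{t*}(u)\circ\theta_{i,t}^{-1}$.
Since $\End(E_i)=\CC$, we have $\theta_{i,t}=c_i(t)\varphi_{i,t}$ for some scalars $c_i(t)\in\CC^*$.
By \eqref{eq: action}, the element $t$ acts on $\Ext^d(E_i,E_j)$ by the scalar $t^dc_j(t)/c_i(t)$.

It follows that $c_j/c_i$ is an algebraic character of $G$ whenever $\RHom(E_i,E_j)\ne0$.
These pairs $(i,j)$ are the edges of a connected graph, since $\cD$ has no non-trivial completely orthogonal decomposition.
So every $c_i/c_1$ is a character.
Twisting the lift of $E_i$ by the character $c_1/c_i$, we obtain the required lifts.
\end{proof}

\subsection{Weights at the fixed points}

We fix the lifts given by Lemma~\ref{lem: weights}, and set
\[
P_{i,w}:=E_i\langle w\rangle[w],\qquad\cP:=\{P_{i,w}\mid 1\le i\le\mu,\ w\in\ZZ\}.
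\]

\begin{lem}\label{lem: graded}
The category $\cD_G$ is equivalent to the bounded derived category of finite dimensional graded $H(\cE)$-modules.
The equivalence identifies $\cP$ with the set of indecomposable projective modules.
\end{lem}
\begin{proof}
The space $\Hom_{\cD_G}(P_{i,w},P_{j,w'}[k])$ is the weight $w'-w$ part of $\Ext^{k+w'-w}(E_i,E_j)$.
It vanishes for $k\ne0$, and it equals $\Ext^{w'-w}(E_i,E_j)$ for $k=0$.
Composition is the Yoneda product, so modules over the category $\cP$ are graded $H(\cE)$-modules.

Let $F\in\cD_G$.
For $i=\mu,\dots,1$ in turn, replace $F$ by the cone of the equivariant evaluation map $\RHom(E_i,F)\otimes E_i\to F$.
Since $\cE$ is full, the final object is zero in $\cD$, and hence it is zero in $\cD_G$.
Each object $\RHom(E_i,F)\otimes E_i$ is a finite direct sum of shifts of the $P_{i,w}$.
Thus $\cP$ generates $\cD_G$.

By Keller's tilting theorem \cite{Ke1}, the category $\cD_G$ is equivalent to the homotopy category of bounded complexes of finitely generated graded projective $H(\cE)$-modules.
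The algebra $H(\cE)$ is directed, so it has finite global dimension, and the statement follows.
\end{proof}

\begin{prop}\label{prop: trivial}
If $\gldim\cE\le n$, then the action of $G$ on $X$ is trivial.
\end{prop}
\begin{proof}
Give $\omega_X$ and $L$ their natural linearizations.
Then $\cS=-\otimes\omega_X[n]$ is a Serre functor of $\cD_G$.
For $P,P'\in\cP$ we have $\Hom_{\cD_G}(P',\cS P[k])=0$ for $k\ne0$.
So $\cS P$ corresponds to a graded module under the equivalence of Lemma~\ref{lem: graded}.
A minimal graded projective resolution is also minimal as an ungraded resolution, so this module has projective dimension at most $n$.
Therefore
\begin{equation}\label{eq: equivariant}
\Hom_{\cD_G}(P,P'\otimes L[k])\cong\Hom_{\cD_G}(\cS P,P'[n+k])=0\qquad\text{for } k>0 .
\end{equation}

For a non-zero object $F\in\cD_G$, let $h_G(F)$ be the largest integer $k$ such that $\Hom_{\cD_G}(P,F[k])\ne0$ for some $P\in\cP$.
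It is the highest degree in which the corresponding complex of graded modules has cohomology.
Thus $F$ is represented by a bounded complex of projective modules in degrees at most $h_G(F)$, and \eqref{eq: equivariant} gives
\begin{equation}\label{eq: hG1}
h_G(F\otimes L)\le h_G(F).
\end{equation}
The functor $\langle w\rangle[w]$ permutes $\cP$, so we also have
\begin{equation}\label{eq: hG2}
h_G(F\langle w\rangle)=h_G(F[-w])=h_G(F)+w .
\end{equation}

Let $x\in X$ be a fixed point, and let $m_x$ be the sum of the weights of $G$ on the tangent space $T_xX$.
Since $L|_x=\det T_xX$, we have $\cO_x\otimes L\cong\cO_x\langle-m_x\rangle$.
By \eqref{eq: hG1} and \eqref{eq: hG2}, it follows that $m_x\ge0$.

Suppose that the action is non-trivial.
By the Bia{\l}ynicki-Birula decomposition \cite{BB}, there is a fixed point $x$, lying in the sink, at which all the weights on $T_xX$ are non-positive.
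They are not all zero, since the fixed locus is smooth, has tangent space $(T_xX)^G$ at $x$, and is different from $X$.
Hence $m_x<0$, which is a contradiction.
\end{proof}

\begin{thm}\label{thm: formal}
Let $X$ be a smooth connected complex projective variety of dimension $n$.
Let $\cE=(E_1,\dots,E_\mu)$ be a full exceptional collection in $\cD$ with $\gldim\cE\le n$.
The following conditions are equivalent.
\begin{enumerate}
\item $\cE$ is formal.
\item There are integers $k_i$ such that $(E_1[k_1],\dots,E_\mu[k_\mu])$ is strong.
\item There are integers $k_i$ such that $\Ext^d(E_i[k_i],E_j[k_j]\otimes\omega_X^{-m})=0$ for all $i,j$, all $d\ne0$ and all $m\ge0$.
\end{enumerate}
If they hold, then $X$ is weak Fano, and the $k_i$ can be chosen so that every $E_i[k_i]|_{X^\circ}$ is a vector bundle.
\end{thm}
\begin{proof}
Assume (1).
By Proposition~\ref{prop: trivial}, the group $G$ acts trivially on $X$.
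Every object of $\cD_G$ is then the direct sum of its weight components.
Since $E_i$ is indecomposable, it has a single weight $k_i$.
Hence $\Ext^*(E_i,E_j)$ has pure weight $k_j-k_i$.
By Lemma~\ref{lem: weights}, it is concentrated in degree $k_j-k_i$.
This gives (2).

Assume (2).
Then $T:=\bigoplus_iE_i[k_i]$ is a tilting object, and $\End(T)$ is the underlying algebra of $H(\cE)$.
Theorem~\ref{thm: silting} gives (3) and the last assertion.

The implication from (3) to (2) is the case $m=0$.
Finally, (2) implies (1), since a strong collection is formal.
\end{proof}

\begin{rem}
It is essential that $\cD$ is the derived category of a variety.
The graded Kronecker quiver with one arrow of degree $0$ and one arrow of degree $1$ gives a formal exceptional pair of global dimension one.
No choice of shifts makes this pair strong.
\end{rem}

\subsection{Block collections and surfaces}

\begin{cor}\label{cor: blocks}
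Let $\cE$ be a formal full exceptional collection with at most $n+1$ blocks on a smooth connected complex projective $n$-fold $X$.
Then $X$ is weak Fano, and in particular rationally connected.
After suitable shifts, $\cE$ is strong and its endomorphism algebra is $n$-representation infinite.
If $X$ is Fano, or if $\cE$ has length $n+1$, then every member of $\cE$ is a shifted vector bundle.
\end{cor}
\begin{proof}
We apply Lemma~\ref{lem: blocks} and Theorems~\ref{thm: formal} and~\ref{thm: silting}.
A weak Fano variety is rationally connected by \cite{Zha}.
If $\cE$ has length $n+1$, then $H^*(X,\CC)$ has dimension $n+1$ by additivity of Hochschild homology.
So $X$ has Picard number one, and the big line bundle $L$ is ample.
\end{proof}

\begin{cor}\label{cor: surfaces}
Let $X$ be a smooth connected complex projective surface.
Let $\cE$ be any full exceptional collection on $X$ with $\gldim\cE\le2$, for example one with at most three blocks.
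Then $X$ is a weak del Pezzo surface.
After suitable shifts, $\cE$ is strong, its endomorphism algebra is $2$-representation infinite, and its members are vector bundles outside the $(-2)$-curves.
\end{cor}
\begin{proof}
The collection is formal by Lemma~\ref{lem: formality}, so Theorems~\ref{thm: formal} and~\ref{thm: silting} apply.
On a weak del Pezzo surface, the irreducible curves of anticanonical degree zero are the $(-2)$-curves.
\end{proof}

\begin{rem}
By Lemma~\ref{lem: formality}, the conclusions of Theorem~\ref{thm: formal} also hold for every full exceptional collection on a threefold which has global dimension at most three and no extensions of odd degree.
In general, for $n\ge3$ the Ext-algebra might carry non-trivial Massey products of orders $3,\dots,n$, and our argument does not exclude them.
For collections of length $n+1$, Corollary~\ref{cor: blocks} and the theorem of Bondal--Polishchuk together show that the collection consists of shifted vector bundles if and only if it is formal.
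\end{rem}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop: action}}\label{subsec: proof-action}

Let $\mathsf H$ be the graded category with objects $E_1,\dots,E_\mu$ and morphism spaces $\Ext^*(E_i,E_j)$.
We regard it as a dg category with zero differential.
Since $\cE$ is full and formal, we have $\Perf(\mathsf H)\cong\Perf(X)$, and therefore
\[
\Perf(\mathsf H\otimes\CC[t,t^{-1}])\cong\Perf(X\times G).
\]
The dg functor $\mathsf H\to\mathsf H\otimes\CC[t,t^{-1}]$ given by $u\mapsto t^{\deg u}u$ induces a dg functor
\[
\Phi:\Perf(X)\longrightarrow\Perf(X\times G).
\]
By \cite[Theorem~8.9]{Toe}, such a functor is given by a Fourier--Mukai kernel $\cK$ on $X\times X\times G$.
This kernel is obtained by applying $\Phi$ to $\cO_\Delta$ in the second variable.
It is a perfect complex, because $\cO_\Delta$ lies in the thick subcategory generated by external products of perfect complexes.

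For $t\in G$, let $\Phi_t$ be the functor whose kernel is the fibre $\cK_t$.
It is induced by the automorphism of $\mathsf H$ which multiplies the morphisms of degree $d$ by $t^d$.
In particular,
\begin{equation}\label{eq: group}
\Phi_1\cong\mathrm{id},\qquad\Phi_s\circ\Phi_t\cong\Phi_{st} .
\end{equation}
Moreover, there are isomorphisms $\Phi_t(E_i)\cong E_i$ under which $\Phi_t$ acts on $\Ext^d(E_i,E_j)$ by $t^d$.
It remains to show that $\Phi_t\cong\alpha_{t*}$ for an algebraic action $\alpha$.

Regard $\cK$ as a family of complexes on the second factor $X$, parametrized by $S:=X\times G$.
Its fibre over $(x,t)$ is $\Phi_t(\cO_x)$.
Suppose that the fibre over a closed point of $S$ is a sheaf.
At each point of that fibre, represent $\cK$ by a minimal complex of free modules.
This complex lies in non-positive degrees.
By the local criterion of flatness, it is a resolution of an $S$-flat module.
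These properties are open and $X$ is proper, so $\cK$ is a flat family of sheaves over a neighbourhood of the given point of $S$.
The Hilbert polynomial is locally constant in such a family.
Hence the set of pairs $(x,t)$ for which $\Phi_t(\cO_x)$ is a sheaf of length one is open in $S$.

This open set contains $X\times\{1\}$.
Since $X$ is proper, it contains $X\times U$ for some non-empty open subset $U\subset G$.
Every element of $G$ is a product of two elements of $U$.
By \eqref{eq: group}, the open set is therefore all of $S$.

A flat family of sheaves of length one is a line bundle on the graph of a morphism.
We thus obtain a morphism $\alpha:X\times G\to X$ and a line bundle $N$ on $X\times G$ such that
\[
\Phi_t\cong\alpha_{t*}(-\otimes N_t).
\]
By \eqref{eq: group}, the identities $\alpha_1=\mathrm{id}$ and $\alpha_s\circ\alpha_t=\alpha_{st}$ hold on closed points.
So $\alpha$ is an algebraic action.
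The line bundles $N_t$ are algebraically equivalent to $N_1\cong\cO_X$.
The determinant maps $K_0(X)\cong\ZZ^\mu$ onto $\Pic(X)$, so $\Pic(X)$ is finitely generated and $\Pic^0(X)=0$.
Hence $N_t\cong\cO_X$ and $\Phi_t\cong\alpha_{t*}$ for all $t\in G$.
\qed

\begin{thebibliography}{LZZ}

\bibitem[AI]{AI}
T.~Aihara and O.~Iyama,
\textit{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[BF]{BF}
M.~Ballard and D.~Favero,
\textit{Hochschild dimensions of tilting objects},
Int. Math. Res. Not. IMRN \textbf{2012}, 2607--2645.

\bibitem[BB]{BB}
A.~Bia{\l}ynicki-Birula,
\textit{Some theorems on actions of algebraic groups},
Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[BP]{BP}
A.~I.~Bondal and A.~E.~Polishchuk,
\textit{Homological properties of associative algebras: the method of helices},
Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

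\bibitem[BH]{BH}
R.-O.~Buchweitz and L.~Hille,
\textit{Higher representation-infinite algebras from geometry},
Oberwolfach Rep. \textbf{11} (2014).

\bibitem[HIO]{HIO}
M.~Herschend, O.~Iyama and S.~Oppermann,
\textit{$n$-representation infinite algebras},
Adv. Math. \textbf{252} (2014), 292--342.

\bibitem[IW]{IW}
O.~Iyama and M.~Wemyss,
\textit{Singular derived categories of $\mathbb Q$-factorial terminalizations and maximal modification algebras},
Adv. Math. \textbf{261} (2014), 85--121.

\bibitem[KN]{KN}
B.~V.~Karpov and D.~Yu.~Nogin,
\textit{Three-block exceptional collections over del Pezzo surfaces},
Izv. Math. \textbf{62} (1998), 429--463.

\bibitem[Ke1]{Ke1}
B.~Keller,
\textit{Deriving DG categories},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[Ke2]{Ke2}
B.~Keller,
\textit{Invariance and localization for cyclic homology of DG algebras},
J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

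\bibitem[Ke3]{Ke3}
B.~Keller,
\textit{On the cyclic homology of ringed spaces and schemes},
Doc. Math. \textbf{3} (1998), 231--259.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori,
\textit{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, Cambridge, 1998.

\bibitem[LZ]{LZ}
X.~Lin and S.~Zhang,
\textit{Functorial height and Orlov's rationality conjecture},
arXiv:2611.23707.

\bibitem[LZZ]{LZZ}
X.~Lin, N.~Zhang and S.~Zhang,
\textit{Stably irrational varieties with full exceptional collections},
arXiv:2612.20802.

\bibitem[Pol]{Pol}
A.~Polishchuk,
\textit{$K$-theoretic exceptional collections at roots of unity},
J. K-Theory \textbf{7} (2011), 169--201.

\bibitem[Pos]{Pos}
L.~Positselski,
\textit{All strictly exceptional collections in $D^b_{\rm coh}(\PP^m)$ consist of vector bundles},
arXiv:alg-geom/9507014.

\bibitem[Rou]{Rou}
R.~Rouquier,
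\textit{Automorphismes, graduations et cat\'egories triangul\'ees},
J. Inst. Math. Jussieu \textbf{10} (2011), 713--751.

\bibitem[ST]{ST}
P.~Seidel and R.~Thomas,
\textit{Braid group actions on derived categories of coherent sheaves},
Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Toe]{Toe}
B.~To\"en,
\textit{The homotopy theory of dg-categories and derived Morita theory},
Invent. Math. \textbf{167} (2007), 615--667.

\bibitem[Tom]{Tom}
R.~Tomonaga,
preprint on $d$-tilting bundles and weak Fano varieties, as quoted in \cite[Section~1.7]{LZZ}.

\bibitem[We]{We}
C.~Weibel,
\textit{The Hodge filtration and cyclic homology},
K-Theory \textbf{12} (1997), 145--164.

\bibitem[Zha]{Zha}
Q.~Zhang,
\textit{Rational connectedness of log $\mathbb Q$-Fano varieties},
J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}
\end{document}
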